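\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the non-isotopy of the Zhou--Pott semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou and Pott constructed commutative semifields with two parameters and
proved that different parameters give non-isotopic semifields. We give a short
proof of this theorem by elementary linear algebra. The main step is to locate
the forms of rank two among the components of the multiplication, which forces
every isotopism to be semilinear in both factors. The nuclei and the strong
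isotopy classes are also derived. Finally, the same proof gives the
inequivalence of the corresponding APN functions.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $V$ be a finite vector space over $\F_p$. By a \emph{product} on $V$ we
mean a map $*:V\times V\to V$ which is additive in each variable. If it has no
zero divisors, then $(V,+,*)$ is a \emph{presemifield}, and a presemifield
with an identity element is a \emph{semifield}. Semifields are classified up
to the following relation, which corresponds to isomorphism of the associated
projective planes \cite{Albert}.

\begin{definition}
An \emph{isotopism} from a product $*$ to a product $*'$ is a triple $(M,N,L)$
of additive bijections of $V$ with
\[
  Mu*'Nv=L(u*v)\qquad\text{for all }u,v\in V.
\]
It is \emph{strong} if $M=N$.
\end{definition}

A commutative presemifield is strongly isotopic to a semifield: fix $e\ne0$
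and put $(u*e)\star(v*e)=u*v$. The \emph{middle nucleus} of a semifield
$(V,+,\star)$ consists of the $z$ with $(u\star z)\star v=u\star(z\star v)$
for all $u,v$, and the \emph{left nucleus} of the $z$ with
$(z\star u)\star v=z\star(u\star v)$ for all $u,v$. Both are finite fields.

For odd $p$, a commutative presemifield gives the \emph{planar function}
$f(u)=u*u$, and $f$ determines $*$ through $2(u*v)=f(u+v)-f(u)-f(v)$. Two such
functions are \emph{equivalent} if $f'\circ N=L\circ f$ for additive
bijections $N,L$. This just says that the presemifields are strongly isotopic.

Zhou and Pott \cite{ZP} found a family of commutative semifields of order
$p^{2m}$ depending on two automorphisms of $\F_{p^m}$. Their main theorem
states that, once the parameters are normalized, no two members are isotopic.
We know of the following approaches to this theorem and its close relatives.
\begin{enumerate}
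\item The proof in \cite{ZP} first treats strong isotopisms by a case analysis
of the coefficients of linearized polynomials, which relies on the isotopisms
of twisted fields \cite{BJJ}. It then passes to arbitrary isotopisms by means
of the nuclei and a theorem of Coulter and Henderson \cite{CH}. Kaspers and
Zhou \cite{KZ} settled the analogous problem for APN functions, also by
analysing coefficients.
\item G\"olo\u{g}lu and K\"olsch \cite{GK,GKAPN} have a general method for
biprojective semifields and APN functions. They reduce to semilinear maps
using Zsigmondy's theorem, Sylow subgroups and a condition on a centralizer,
and then compare exponents. K\"olsch \cite[Theorem 6.9 and Remark 6.10]{K}
recovers the result of \cite{ZP} from an isotopy theorem for a larger family.
\item For a different family of APN functions, Ma, Liu and Huang \cite{MLH}
obtain semilinearity by computing all derivations of the polar map.
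\end{enumerate}

As in \cite{GK,GKAPN}, we prove semilinearity and then compare exponents. The
simplification lies in the first step, which here comes from looking at two
rows of a matrix. The whole proof of the main theorem is Lemma~\ref{le_rank},
Lemma~\ref{le_semilinear} and the paragraph after them. It treats arbitrary
isotopisms directly and uses no nuclei, twisted fields or group theory.

The rank we use is a known invariant. Recovering a hidden field structure from
forms of low rank over the extension field is the idea of the attack of Kipnis
and Shamir on the HFE cryptosystem \cite{KS}; see \cite{BFP} for several
variables. Related ranks serve as isotopy invariants in the work of Lavrauw
and Sheekey \cite{LS} and of Nagy and Zhou \cite{NZ}.

For completeness we also prove the results of \cite{ZP} on the construction,
the nuclei and the planar functions. We do not revisit the comparison made
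there with other families.

\section{The semifields with two parameters}\label{se_family}

Throughout, $F=\F_{p^m}$ and $V=F\times F$. For $z\in F$ we write
\[
  z_i=z^{p^i},
\]
with all indices taken modulo $m$, and we use the same notation for
$F$-valued functions. Let $k,r$ be integers and $\alpha\in F^*$. For $u=(a,b)$
and $v=(c,d)$ put $u*v=(G(u,v),H(u,v))$, where
\begin{equation}\label{eq_product}
  G=a_kc+ac_k+\alpha\,(b_kd+bd_k)_r,\qquad H=ad+bc.
\end{equation}
Note that $H$ is $F$-bilinear and nondegenerate.

In this section $p$ is odd, $l=\gcd(m,k)$, the quotient $m/l$ is odd, and
$\alpha$ is a non-square. The automorphism $z\mapsto z_k$ then has odd order,
so
\begin{equation}\label{eq_odd}
  z_{2k}=z\iff z_k=z\iff z\in\F_{p^l}.
\end{equation}
Each of the equations $z+z_k=0$ and $zz_k=1$ implies $z_{2k}=z$. Hence the
first has only the solution $0$ and the second only the solutions $\pm1$. In
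particular, $zz_k$ runs through all squares of $F$.

\begin{theorem}[Zhou and Pott]\label{th_presemifield}
Under these assumptions, $\PP_{k,r}=(V,+,*)$ is a commutative presemifield.
\end{theorem}
\begin{proof}
Suppose that $u*v=0$ with $u,v\ne0$. From $H(u,v)=0$ we get $v=(za,-zb)$ with
$z\ne0$. Put $w=z+z_k\ne0$. Then $G(u,v)=0$ reads
$w\,aa_k=\alpha\,w_r(bb_k)_r$, so $a$ and $b$ are both nonzero. Since $w/w_r$,
$aa_k$ and $bb_k$ are squares, so is $\alpha$, a contradiction.\qed
\end{proof}

As in \cite{ZP}, three strong isotopisms normalize the parameters.
\begin{itemize}
\item Substituting $(a,b)\mapsto(a,\beta b)$ in both factors and dividing $H$
by $\beta$ multiplies $\alpha$ by $(\beta\beta_k)_r$, an arbitrary nonzero
square. So the choice of $\alpha$ is irrelevant.
\item Applying $z\mapsto z_{-k}$ to $G$ replaces $(k,\alpha)$ by
$(-k,\alpha_{-k})$.
\item Substituting $(a,b)\mapsto(b,a)$ in both factors and applying
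$z\mapsto(z/\alpha)_{-r}$ to $G$ replaces $(r,\alpha)$ by
$(-r,1/\alpha_{-r})$.
\end{itemize}
The value $k=0$ gives fields and Dickson semifields, and is excluded as in
\cite{ZP}. The value $k=m/2$ cannot occur because $m/l$ is odd. So from now on
\begin{equation}\label{eq_range}
  0<k<m/2,\qquad 0\le r\le m/2.
\end{equation}
Non-squares of $\F_{p^l}$ remain non-squares in $F$, so for $\PP_{k,r}$ we
take $\alpha\in\F_{p^l}$.

The next definitions need only \eqref{eq_range}, and apply to every prime $p$
and every $\alpha\ne0$. The additive maps $V\to F$ form an $F$-space
$V^\vee$ with basis $\{a_i,b_i\}$, because every additive map $F\to F$ is
uniquely a linearized polynomial of degree less than $p^m$. Call a bi-additive
map $V\times V\to F$ a \emph{form}. The forms have the $F$-basis of
\emph{monomials}
\[
  a_ic_j,\quad a_id_j,\quad b_ic_j,\quad b_id_j,
\]
and we say that these four have \emph{type} $\{i,j\}$. The space of components
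\[
  W=\{(u,v)\mapsto\ell(u*v):\ \ell\in V^\vee\}
\]
is spanned over $F$ by the $2m$ forms
\begin{equation}\label{eq_basis}
\begin{aligned}
  G_i&=a_{i+k}c_i+a_ic_{i+k}+\alpha_i(b_{i+r+k}d_{i+r}+b_{i+r}d_{i+r+k}),\\
  H_i&=a_id_i+b_ic_i.
\end{aligned}
\end{equation}
Since $2k\not\equiv0\pmod m$,
\begin{equation}\label{eq_pairs}
  \text{the $m$ sets $\{i,i+k\}$ are distinct and have two elements each.}
\end{equation}
Thus no monomial occurs twice in \eqref{eq_basis}, and \emph{there is no
cancellation in a linear combination of the $G_i$ and $H_i$}.

We turn to the nuclei, which are not needed for the main theorem. They can be
computed from endomorphisms in a standard way; compare \cite{MP}. For a
commutative product let $\cM$ be the set of additive maps $A:V\to V$ with
$Au*v=u*Av$ for all $u,v$. Equivalently, $Au*v$ is symmetric in $u$ and $v$.
Let $\cN\subseteq\cM$ consist of those $A$ for which $Au*v=C(u*v)$ with some
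additive map $C$. A strong isotopism conjugates these two sets. In a
commutative semifield, taking $u$ or $v$ to be the identity shows that $\cM$
and $\cN$ consist exactly of the multiplications by elements of the middle and
the left nucleus, respectively. So these nuclei have orders $|\cM|$ and
$|\cN|$.

\begin{theorem}[Zhou and Pott]\label{th_nuclei}
Let $\Sf_{k,r}$ be a semifield strongly isotopic to $\PP_{k,r}$. Its middle
nucleus has order $p^{2l}$ if $r=0$ and order $p^l$ if $r\ne0$. Its left
nucleus has order $p^{\gcd(m,k,r)}$.
\end{theorem}
\begin{proof}
Let $A\in\cM$. For $\gamma\in F$ we have
$H(A(\gamma u),v)=H(\gamma u,Av)=H(\gamma Au,v)$, so $A$ is $F$-linear. The
symmetry of $H(Au,v)$ now means that
$A(a,b)=(\lambda a+\mu b,\nu a+\lambda b)$ with $\lambda,\mu,\nu\in F$. For
such a map, $G(Au,v)$ is symmetric if and only if
\[
  \lambda_k=\lambda\qquad\text{and}\qquad
  \mu_kb_kc+\mu bc_k=\alpha\,(\nu b_kc+\nu_kbc_k)_r\quad\text{for all }b,c.
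\]
If $r\ne0$, the two sides have different types, so $\mu=\nu=0$. If $r=0$, the
identity says that $\mu_k=\alpha\nu$ and $\mu=\alpha\nu_k$. By \eqref{eq_odd}
this means $\nu\in\F_{p^l}$ and $\mu=\alpha\nu$. Hence $\cM$ consists of the
maps
\begin{equation}\label{eq_middle}
  A(a,b)=(\lambda a+\alpha\nu b,\ \nu a+\lambda b),\qquad
  \lambda,\nu\in\F_{p^l},\quad \nu=0\text{ if }r\ne0.
\end{equation}

Such a map lies in $\cN$ if and only if $H(Au,v)$ and $G(Au,v)$ lie in $W$.
The first form is $\lambda H+\nu(ac+\alpha bd)$, which lies in $W$ exactly
when $\nu=0$. The second is then
$\lambda G+\alpha(\lambda_r-\lambda)(b_kd+bd_k)_r$, which lies in $W$ exactly
when $\lambda_r=\lambda$.\qed
\end{proof}

\section{Isotopisms between the $\PP_{k,r}$}\label{se_isotopism}

We prove the main theorem of \cite{ZP} in a slightly more general form, in
which the products may have zero divisors.

\begin{theorem}\label{th_main}
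Let $p$ be any prime, $\alpha,\alpha'\in F^*$, $0<k,s<m/2$ and
$0\le r,t\le m/2$. Let $*$ and $*'$ be the products \eqref{eq_product} with
parameters $(k,r,\alpha)$ and $(s,t,\alpha')$. If $*$ and $*'$ are isotopic,
then $(k,r)=(s,t)$. In particular, $\PP_{k,r}$ and $\PP_{s,t}$ are isotopic if
and only if $(k,r)=(s,t)$.
\end{theorem}

Arrange the coefficients of a form $B$ in a $2m\times2m$ matrix, with rows
labelled $a_i,b_i$ and columns labelled $c_j,d_j$. The \emph{rank} of $B$ is
the rank of this matrix. Composition with an additive bijection of $V$ is an
invertible $F$-linear map of $V^\vee$. Hence $B(u,v)$ and $B(Mu,Nv)$ have the
same rank for all additive bijections $M,N$. Put
\[
  \Pi_i=\langle G_i,H_i,H_{i+k}\rangle\subseteq W.
\]

\begin{lemma}\label{le_rank}
Let $B\in W$ have rank at most $2$. Then $B$ lies in some $\Pi_i$. If $r\ne0$,
then $B$ is a multiple of some $H_i$.
\end{lemma}
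\begin{proof}
Write $B=\sum_j\bigl(g(j)G_j+h(j)H_j\bigr)$. If all $g(j)$ vanish, then the
rank of $B$ is twice the number of nonzero $h(j)$, and we are done.

Suppose that $g(i)\ne0$. The rows $a_i,a_{i+k}$ meet the columns $c_i,c_{i+k}$
in the invertible matrix
$\left(\begin{smallmatrix}0&g(i)\\ g(i)&0\end{smallmatrix}\right)$, so these
two rows span the row space. By \eqref{eq_basis}, both are zero in every
column $d_j$ with $j\notin\{i,i+k\}$. Hence \emph{no such $d_j$ occurs in $B$
at all}. Thus $h(j)=0$ for $j\notin\{i,i+k\}$. Moreover, $g(j)\ne0$ implies
$\{j+r,j+r+k\}=\{i,i+k\}$, that is, $j+r=i$ by \eqref{eq_pairs}. Taking $j=i$
gives $r=0$. It follows that $g(j)=0$ for $j\ne i$, so $B\in\Pi_i$.\qed
\end{proof}

Let $G'_i$, $W'$, $\Pi'_i$ denote the objects attached to $*'$. The forms
$H_i$ are the same for both products. An isotopism $(M,N,L)$ from $*$ to $*'$
gives the map
\[
  T:W'\to W,\qquad (TB)(u,v)=B(Mu,Nv),
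\]
which sends $\ell(u*'v)$ to $(\ell\circ L)(u*v)$. It is an $F$-linear
bijection which preserves rank and commutes with taking $p$-th powers.

\begin{lemma}\label{le_semilinear}
There are $\kappa\in F^*$ and $j$ such that $TH=\kappa H_j$. Moreover,
$M(\gamma u)=\gamma_jMu$ and $N(\gamma u)=\gamma_jNu$ for all $\gamma\in F$
and $u\in V$.
\end{lemma}
\begin{proof}
If $t\ne0$, then $T^{-1}H$ is a multiple of some $H_i$ by Lemma~\ref{le_rank}
applied to $W'$. Taking $p^{m-i}$-th powers shows that $TH$ is a multiple of
$H_{-i}$.

Let $t=0$ and fix $i$. For $z\in F^*$ and $w=\alpha'_i/z$, the form
\begin{multline*}
  G'_i+zH_i+wH_{i+s}\\
  =(a_i+wb_{i+s})(c_{i+s}+zd_i)+(a_{i+s}+zb_i)(c_i+wd_{i+s})
\end{multline*}
has rank at most $2$. Any three of these forms span $\Pi'_i$, because their
coordinate vectors are proportional to $(z,z^2,\alpha'_i)$ with distinct $z$.
There are $p^m-1>2m$ of them, as $m\ge3$. By Lemma~\ref{le_rank}, $T$ sends
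three of them into the same one of $\Pi_0,\dots,\Pi_{m-1}$, and hence maps
$\Pi'_i$ onto that space. Now $H$ lies in the two distinct spaces $\Pi'_0$ and
$\Pi'_{-s}$, so $TH$ lies in two distinct spaces among
$\Pi_0,\dots,\Pi_{m-1}$. By \eqref{eq_pairs}, their intersection is spanned by
a single $H_j$.

In both cases $TH=\kappa H_j$ with $\kappa\ne0$. Therefore
\[
  H(M(\gamma u),Nv)=\kappa H_j(\gamma u,v)=\gamma_j\kappa H_j(u,v)
  =H(\gamma_jMu,Nv).
\]
Since $N$ is onto and $H$ is nondegenerate, $M(\gamma u)=\gamma_jMu$. The same
argument applies to $N$.\qed
\end{proof}

\noindent\textsc{Proof of Theorem~\ref{th_main}.}
By Lemma~\ref{le_semilinear}, the coordinates of $Mu$ are $F$-linear
combinations of $a_j,b_j$, and those of $Nv$ are $F$-linear combinations of
$c_j,d_j$. So every monomial of the nonzero form $TG'_{-j}\in W$ has type
$\{0,s\}$ or $\{t,t+s\}$. Its expansion in the basis \eqref{eq_basis}
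therefore involves no $H_i$, and so it involves some $G_i$. Thus
\[
  \{i,i+k\},\ \{i+r,i+r+k\}\ \in\ \bigl\{\{0,s\},\ \{t,t+s\}\bigr\}.
\]
This gives $k\equiv\pm s\pmod m$, so $k=s$. By \eqref{eq_pairs}, both $i$ and
$i+r$ then lie in $\{0,t\}$. Hence $r\equiv0$ or $r\equiv\pm t\pmod m$, that
is, $r\in\{0,t\}$. The inverse isotopism gives $t\in\{0,r\}$, and so $r=t$.
\qed

\medskip
We return to the assumptions of Section~\ref{se_family}.
Lemma~\ref{le_semilinear} also decides how many planar functions belong to
each isotopy class. The first paragraph of the next proof is the reduction of
Coulter and Henderson \cite{CH}.

\begin{theorem}[Zhou and Pott]\label{th_strong}
The commutative presemifields isotopic to $\PP_{k,r}$ form one strong isotopy
class if $r\ne0$, and exactly two if $r=0$.
\end{theorem}
\begin{proof}
Let $(M,N,L)$ be an isotopism from a commutative product to $*$, and put
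$A=MN^{-1}$. That product is strongly isotopic to $u*_Av=Au*v$, so $A\in\cM$.
By \eqref{eq_middle}, the map $A\mapsto\lambda+\nu\sqrt\alpha$ identifies
$\cM$ with the field $\F_{p^l}$ or $\F_{p^{2l}}$. For nonzero $D\in\cM$ we
have $Du*_ADv=u*_{AD^2}v$. So there are at most two classes: that of $*$, and
that of $*_A$ for a non-square $A\in\cM$.

If $r\ne0$, then $A$ is a scalar $\lambda$, and $\lambda^{-1}(u*_Av)$ is the
product \eqref{eq_product} with the non-square $\alpha\lambda_r/\lambda$ in
place of $\alpha$. Hence $*_A$ is strongly isotopic to $*$.

If $r=0$, the norm $\delta=\lambda^2-\alpha\nu^2$ of $A$ is a non-square in
$\F_{p^l}$, and hence in $F$. So
\[
  \nu H(Au,u)=(\nu a+\lambda b)^2-\delta b^2\ne0\qquad\text{for all }u\ne0.
\]
A strong isotopism $(N,N,L)$ from $*$ to $*_A$ would give an isotopism
$(AN,N,L)$ from $*$ to itself. By Lemma~\ref{le_semilinear} we would have
$H(ANu,Nu)=\kappa H_j(u,u)$. The right side vanishes at $u=(1,0)$ and the left
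side does not.\qed
\end{proof}

\begin{corollary}\label{cr_count}
Let $n$ be the odd part of $m$. The presemifields $\PP_{k,r}$ of order
$p^{2m}$ lie in exactly $\frac{n-1}{2}\left(\lfloor m/2\rfloor+1\right)$
isotopy classes. These classes give exactly
$\frac{n-1}{2}\left(\lfloor m/2\rfloor+2\right)$ inequivalent planar
functions.
\end{corollary}
\begin{proof}
The quotient $m/\gcd(m,k)$ is odd if and only if $m/n$ divides $k$. So
\eqref{eq_range} leaves $(n-1)/2$ values of $k$ and $\lfloor m/2\rfloor+1$
values of $r$. Now apply Theorems~\ref{th_main} and~\ref{th_strong}.\qed
\end{proof}

\begin{remark}
The count in the March 2011 version of \cite{ZP} has $\lceil m/2\rceil$ in
place of $\lfloor m/2\rfloor+1$. The two agree for odd $m$. For even $m$, the
former misses one value of $r$.
\end{remark}

\section{APN functions of the same form}

Now let $p=2$ and $\alpha\in F^*$, and consider the quadratic function
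\[
  f_{k,r,\alpha}(a,b)=\bigl(a^{2^k+1}+\alpha b^{(2^k+1)2^r},\ ab\bigr)
\]
on $V$. The APN functions of \cite{ZP} are those with $m$ and $r$ even,
$\gcd(k,m)=1$ and $\alpha$ a non-cube. Two functions $f,f'$ are
\emph{EA-equivalent} if $f'=E_1\circ f\circ E_2+E_3$, where $E_1,E_2,E_3$ are
affine and $E_1,E_2$ are bijective.

\begin{corollary}\label{cr_APN}
Let $0<k,s<m/2$ and $0\le r,t\le m/2$. If $f_{k,r,\alpha}$ and
$f_{s,t,\alpha'}$ are EA-equivalent, then $(k,r)=(s,t)$.
\end{corollary}
\begin{proof}
For $f=f_{k,r,\alpha}$, the expression $f(u+v)+f(u)+f(v)+f(0)$ is the product
\eqref{eq_product}. Forming this expression on both sides of
$f_{s,t,\alpha'}=E_1\circ f\circ E_2+E_3$ gives $u*'v=L(Nu*Nv)$, where $L$ and
$N$ are the linear parts of $E_1$ and $E_2$. So Theorem~\ref{th_main}
applies.\qed
\end{proof}

\begin{remark}
By a theorem of Yoshiara \cite[Theorem 1]{Y}, two quadratic APN functions are
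CCZ-equivalent if and only if they are EA-equivalent. Together with
Corollary~\ref{cr_APN}, this gives the inequivalence statement of Kaspers and
Zhou \cite[Theorem 1.1]{KZ} for every even $m\ge4$, with no separate treatment
of small $m$.
\end{remark}

\end{document}
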